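\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\title{Fr\'echet similarity of closed polygonal curves\\ by a single graph search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The article gives a short proof of a theorem of Schlesinger, Vodolazskiy and Yakovenko:
for closed polygonal curves with $m$ and $n$ vertices, $O(mn)$ time suffices to decide whether their Fr\'echet distance is at most~$\varepsilon$.
Instead of tracking paths in the free space, the proof considers only the order in which the vertices of the two curves are visited.
Every constraint on this order is an implication, so the problem reduces to one reachability test in a directed graph of size $O(mn)$.
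\end{abstract}

\section{Introduction}
Closed curves are harder to compare in the Fr\'echet metric than open ones, because no pair of starting points is given.
For closed polygonal curves with $m$ and $n$ vertices, Alt and Godau \cite{AG} compare the distance with a given number $\varepsilon$ in $O(mn\log(mn))$ time.
Schlesinger, Vodolazskiy and Yakovenko \cite{SVY} lowered the bound to $O(mn)$, and theirs is the only earlier proof of it that we know.
This paper obtains the same bound by a simpler argument that takes no lemma from either work.

Section \ref{Definitions} states the problem.
Section \ref{Diagram} introduces a graph on the grid points of the free space diagram, and closes with a comparison to earlier work.
Section \ref{Properties} shows that one reachability test in this graph solves the problem.
Sections \ref{Computing} and \ref{Result} show that the test takes $O(mn)$ time.

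\section{Problem definition}\label{Definitions}
The dimension $k$ is fixed and $d$ is the Euclidean distance in $\mathbb{R}^k$.
As in \cite{AG,SVY}, arithmetic operations, comparisons and square roots take constant time.

\begin{definition}
A closed $m$-gonal curve $X$ is given by vertices $x_i\in\mathbb{R}^k$, $i\in\mathbb{Z}$, with $x_{i+m}=x_i$.
Its parametrization $f_X:\mathbb{R}\to\mathbb{R}^k$ takes the value $x_i$ at each integer $i$ and is affine between consecutive integers.
\end{definition}

Let $X$ be a closed $m$-gonal curve and $Y$ a closed $n$-gonal curve with vertices $y_j$.

\begin{definition}
A \emph{tour} is a pair of continuous non-decreasing functions $u,v:[0,1]\to\mathbb{R}$ with $u(1)=u(0)+m$ and $v(1)=v(0)+n$.
The Fr\'echet distance is the following minimum over all tours:
\[
\delta(X,Y)=\min_{(u,v)}\ \max_{0\le t\le1} d\big(f_X(u(t)),f_Y(v(t))\big).
\]
\end{definition}

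This is the definition of \cite{SVY}, with $u(0)$ and $v(0)$ playing the role of the cyclic shifts.
Given $X$, $Y$ and $\varepsilon$, we have to decide whether $\delta(X,Y)\le\varepsilon$.

\section{The free space diagram and the precedence graph}\label{Diagram}
We use the free space of Alt and Godau \cite{AG}, extended to the whole plane:
\[
F=\{(u,v)\in\mathbb{R}^2 \mid d(f_X(u),f_Y(v))\le\varepsilon\}.
\]
Thus $\delta(X,Y)\le\varepsilon$ means that some tour stays in $F$.
On a cell $[i,i+1]\times[j,j+1]$ the map $f_X(u)-f_Y(v)$ is affine, so the part of $F$ in the cell is convex.
In particular, the sets
\[
H_{ij}=\{\alpha\in[0,1]\mid (i+\alpha,j)\in F\},\qquad
V_{ij}=\{\beta\in[0,1]\mid (i,j+\beta)\in F\}
\]
are closed intervals, possibly empty. They depend only on $i\bmod m$ and $j\bmod n$.
We call the sequence $(H_{ij})_{j\in\mathbb{Z}}$ \emph{column} $i$, and the sequence $(V_{ij})_{i\in\mathbb{Z}}$ \emph{row} $j$.

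\begin{definition}
A \emph{conflict} in a sequence of closed intervals $(I_p)$ is a pair of indices $(p,q)$ with $p\le q$ and $\min I_p>\max I_q$.
Here $\min\emptyset=+\infty$ and $\max\emptyset=-\infty$.
\end{definition}

Equivalently, there are no $z\in I_p$ and $z'\in I_q$ with $z\le z'$.
Note that $(p,p)$ is a conflict exactly when $I_p$ is empty.

\begin{definition}
The nodes of the \emph{precedence graph} $G$ are the points of $\mathbb{Z}^2$, where $(i,j)$ and $(i+m,j+n)$ are the same node.
For all $i,j\in\mathbb{Z}$ it has the arcs
\begin{align}
(i,j)&\to(i-1,j), && (i,j)\to(i,j+1), \label{OrderArcs}\\
(i,p)&\to(i+1,q) && \text{for each conflict $(p,q)$ in column $i$}, \label{ColumnArcs}\\
(q,j+1)&\to(p,j) && \text{for each conflict $(p,q)$ in row $j$}. \label{RowArcs}
\end{align}
\end{definition}

The node $(i,j)$ should be read as the statement ``$x_i$ is visited before $y_j$'', and an arc as an implication.
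For example, a conflict $(p,q)$ in column $i$ forbids visiting both $y_p$ and $y_q$ between $x_i$ and $x_{i+1}$.
So if $x_i$ precedes $y_p$, then $x_{i+1}$ must precede $y_q$.
We will prove that
\begin{equation}\label{Criterion}
\delta(X,Y)\le\varepsilon \quad\Longleftrightarrow\quad G \text{ has no path from } (0,0) \text{ to } (m,0).
\end{equation}

The algorithms of \cite{AG,SVY} determine which points on the bottom of the diagram are joined to which points on its top, and then look for two that match.
In \cite{SVY} this takes two families of reachable intervals, two pointer functions, arguments about crossing paths, a description of the piecewise structure of the pointers, and two passes that maintain this structure.
None of these is needed here, since the ends of the tour match automatically once $(i,j)$ is identified with $(i+m,j+n)$.
A double-ended queue still appears, but only in a three-line scan of a single row or column.

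Several ingredients have predecessors.
Conflicts are the closed passages behind the critical values of \cite{AG}, and Afshani and Driemel \cite{AD} use such conditions to characterize the sequences of cells that carry a monotone path.
A path in $G$ is a barrier across the diagram, similar to the certificates of a negative answer that Bringmann, K\"unnemann and Nusser \cite{BKN} give for open curves.
Vodolazskiy \cite{V} glues the diagram into a cylinder for the discrete Fr\'echet distance.
The scan in Lemma \ref{Scan} is the standard sliding window maximum technique; related scans of a strip of the free space occur in \cite{AERW,BBLMM}.
Our contribution is the criterion (\ref{Criterion}) and its use as the algorithm.

\section{Formal properties of the precedence graph}\label{Properties}
The next two lemmas prove (\ref{Criterion}).

\begin{lemma}\label{Necessity}
If some tour stays in $F$, then $G$ has no path from $(0,0)$ to $(m,0)$.
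\end{lemma}
\begin{proof}
Extend the tour to all real $t$ by $u(t+1)=u(t)+m$ and $v(t+1)=v(t)+n$. It still stays in $F$.
Let $s_i$ be the first time at which $u=i$, and $t_j$ the first time at which $v=j$.
Both sequences increase, $s_{i+m}=s_i+1$ and $t_{j+n}=t_j+1$.
Adding $cm$ to $u$, where $c\in\mathbb{Z}$, keeps the tour in $F$ and decreases $s_0$ by $c$.
So we may assume that $s_0\le t_0<s_0+1=s_m$.

Call a node $(i,j)$ true if $s_i\le t_j$ and false otherwise. This respects the identification of nodes.
The node $(0,0)$ is true and $(m,0)$ is false, so it suffices to show that no arc leads from a true node to a false one.
For the arcs (\ref{OrderArcs}) this holds because both sequences increase.
If an arc (\ref{ColumnArcs}) led from true to false, then $s_i\le t_p\le t_q<s_{i+1}$, and hence
\[
H_{ip}\ni u(t_p)-i\ \le\ u(t_q)-i\in H_{iq}.
\]
If an arc (\ref{RowArcs}) did so, then $t_j<s_p\le s_q\le t_{j+1}$, and hence
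\[
V_{pj}\ni v(s_p)-j\ \le\ v(s_q)-j\in V_{qj}.
\]
In either case $(p,q)$ would not be a conflict.
\end{proof}

\begin{lemma}\label{Sufficiency}
If $G$ has no path from $(0,0)$ to $(m,0)$, then some tour stays in $F$.
\end{lemma}
\begin{proof}
Let $S$ be the set of nodes reachable from $(0,0)$. No arc leaves $S$.
Treat all $x_i$ and $y_j$ as distinct symbols.
Order the symbols of each curve by index, and put $x_i$ before $y_j$ if $(i,j)\in S$ and after $y_j$ otherwise.
Because of the arcs (\ref{OrderArcs}) this is a linear order.
It is invariant under the shift $x_i\mapsto x_{i+m}$, $y_j\mapsto y_{j+n}$, and $y_0$ lies between $x_0$ and $x_m$.
So the symbols form a doubly infinite sequence in which finite runs of $x$'s alternate with finite runs of $y$'s.

We assign a point of $F$ to each symbol.
Consider a run $y_p,\dots,y_q$ between $x_i$ and $x_{i+1}$.
Every index $j$ of the run has $(i,j)\in S$ and $(i+1,j)\notin S$.
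Because of the arcs (\ref{ColumnArcs}), column $i$ has no conflict $(j',j)$ with $p\le j'\le j\le q$.
Therefore the numbers
\[
\alpha_j=\max_{p\le j'\le j}\ \min H_{ij'},\qquad p\le j\le q,
\]
satisfy $\min H_{ij}\le\alpha_j\le\max H_{ij}$, and they do not decrease with $j$.
Assign to $y_j$ the point $(i+\alpha_j,j)\in F$.
Likewise, every index $i$ of a run of $x$'s between $y_j$ and $y_{j+1}$ has $(i,j+1)\in S$ and $(i,j)\notin S$.
Because of the arcs (\ref{RowArcs}), row $j$ has no conflict within this run.
The same rule assigns to $x_i$ a point $(i,j+\beta_i)\in F$, with $\beta_i$ non-decreasing along the run.

Now take two consecutive symbols, and let $x_i$ and $y_j$ be the last $x$ and the last $y$ before the gap between them.
The first symbol is $x_i$ or $y_j$, and its point lies on the left or the bottom side of the cell $[i,i+1]\times[j,j+1]$, respectively.
The second is $x_{i+1}$ or $y_{j+1}$, and its point lies on the right or the top side of this cell.
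Neither coordinate decreases from the first point to the second.
For adjacent sides this is automatic, and for opposite sides it holds because both symbols belong to one run.
By convexity the segment between the two points lies in $F$.

These segments form a non-decreasing path in $F$ from the point of $x_0$ to the point of $x_m$.
The construction is invariant under the shift, so these two points differ by $(m,n)$ and the path is a tour.
\end{proof}

\begin{remark}
The lemmas also confirm that the minimum defining $\delta(X,Y)$ is attained.
A path in $G$ uses finitely many conflicts, and by compactness each of them remains a conflict when $\varepsilon$ is slightly increased.
So if no tour stays in $F$, the same is true for some larger $\varepsilon$.
\end{remark}

\section{Computing reachability}\label{Computing}
It remains to cut $G$ down to $O(mn)$ arcs and nodes.

\subsection{Reducing the set of arcs}
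We say that a conflict $(p,q)$ \emph{contains} a conflict $(p',q')$ of the same sequence if $p\le p'\le q'\le q$.

\begin{lemma}\label{Scan}
For a sequence of closed intervals with period $N$, one can find in $O(N)$ time a list of at most $2N$ conflicts such that
every conflict contains a listed one shifted by a multiple of $N$.
\end{lemma}
\begin{proof}
Write $a_p=\min I_p$ and $b_p=\max I_p$.
Start with an empty double-ended queue $Q$ of indices, and do the following for $r=0,1,\dots,2N-1$:
\begin{enumerate}
\item {\bf while} $Q\ne\emptyset$ and its last index $p$ has $a_p\le a_r$, remove $p$;
\item append $r$ to the end of $Q$;
\item {\bf while} $Q\ne\emptyset$ and its first index $p$ has $a_p>b_r$, remove $p$ and list $(p,r)$.
\end{enumerate}
Every listed pair is a conflict.
Each index is appended once and removed at most once, which gives the bounds on time and length.
The values $a_p$ decrease along $Q$, so after round $r$ every $p\in Q$ has $a_p\le b_r$.

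Let $(p,q)$ be a conflict.
By periodicity we may shift it so that $0\le p<N$, and then decrease $q$ by a multiple of $N$ so that $p\le q<2N$.
Let $p'$ be the last of the indices $p,\dots,q$ at which $a$ takes its maximum over this range.
Operation 1 does not remove $p'$ in any round up to and including $q$.
But $a_{p'}\ge a_p>b_q$, so $p'$ is not in $Q$ after round $q$.
Hence Operation 3 listed a pair $(p',q')$ with $p\le p'\le q'\le q$.
\end{proof}

Apply Lemma \ref{Scan} to the columns $0,\dots,m-1$ with $N=n$ and to the rows $0,\dots,n-1$ with $N=m$.
All other columns and rows repeat these and get the same lists.
Let $G'$ be the subgraph of $G$ that keeps all arcs (\ref{OrderArcs}), but keeps the arcs (\ref{ColumnArcs}) and (\ref{RowArcs}) only for listed conflicts and their shifts.
If $(p,q)$ contains a kept conflict $(p',q')$, then the arc of $(p,q)$ can be replaced by the path
\[
(i,p)\leadsto(i,p')\to(i+1,q')\leadsto(i+1,q)
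\]
in the case of a column, and by the path
\[
(q,j+1)\leadsto(q',j+1)\to(p',j)\leadsto(p,j)
\]
in the case of a row. Here $\leadsto$ is a chain of arcs (\ref{OrderArcs}).
So reachability in $G'$ is the same as in $G$.

\subsection{Reducing the set of nodes}
Each node can be written in exactly one way as $(i,j)$ with $0\le j<n$. We call this $i$ the \emph{abscissa} of the node.
Let $W$ be the set of the $4mn$ nodes with abscissa $-m\le i<3m$.

\begin{lemma}\label{Window}
If $G'$ has a path from $(0,0)$ to $(m,0)$, then it has such a path inside $W$.
\end{lemma}
\begin{proof}
No arc increases the abscissa by more than $m$.
Indeed, arcs (\ref{OrderArcs}) do not increase it, and arcs (\ref{ColumnArcs}) increase it by at most $1$.
An arc (\ref{RowArcs}) can increase it only if it has the form $(q,0)\to(p,-1)=(p+m,n-1)$, and here $p\le q$.

Let $A$ be the last node of the path with abscissa at most $0$.
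Let $B$ be the first node after $A$ with abscissa at least $2m$, or the final node $(m,0)$ if there is none.
By the bound just shown, the part of the path from $A$ to $B$ lies in $W$.
Arcs (\ref{OrderArcs}) lead inside $W$ from $(0,0)$ to $A$, first left and then up.
If $B\ne(m,0)$, they also lead inside $W$ from $B$ left to abscissa $2m$ and then up to $(2m,n)=(m,0)$.
\end{proof}

\section{The result}\label{Result}
\begin{theorem}
For closed polygonal curves $X$ and $Y$ with $m$ and $n$ vertices and a number $\varepsilon$,
one can decide in $O(mn)$ time whether $\delta(X,Y)\le\varepsilon$.
\end{theorem}
\begin{proof}
Compute $H_{ij}$ and $V_{ij}$ for $0\le i<m$ and $0\le j<n$. Each requires solving one inequality of degree at most two.
Compute the lists of Lemma \ref{Scan} for the $m$ columns and the $n$ rows. All this takes $O(mn)$ time.

Up to translations by multiples of $(m,0)$ and $(0,n)$, the graph $G'$ has at most $2mn$ arcs of each of the kinds (\ref{OrderArcs}), (\ref{ColumnArcs}) and (\ref{RowArcs}).
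Each of them has four translates that start in $W$.
So the subgraph of $G'$ induced by $W$ has $4mn$ nodes and at most $24mn$ arcs, and it is built from the lists in $O(mn)$ time.

Search this subgraph from $(0,0)$, again in $O(mn)$ time.
By Section \ref{Computing} the search misses $(m,0)$ if and only if $G$ has no path from $(0,0)$ to $(m,0)$.
By Lemmas \ref{Necessity} and \ref{Sufficiency} this happens if and only if $\delta(X,Y)\le\varepsilon$.
\end{proof}

\end{document}
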